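# A short direct proof of Krylov's theorem on divergence form SPDEs with VMO coefficients in a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Krylov's weighted $W^1_p$ solvability theorems for divergence form SPDEs with VMO coefficients and gradient noise in a half space. No $L_p$ estimate for any PDE or SPDE is assumed. One comparison lemma handles both the noise and the discontinuous coefficients, and one integration by parts handles the boundary.

## 1. The theorem

Let $w^1,w^2,\dots$ be independent Wiener processes on a complete filtered probability space, and let $\tau\le\infty$ be a stopping time. For $t\le\tau$, in $\mathbb R^d_+=\{x_1>0\}$, consider

$$
du=\big[\operatorname{div}(aDu+b'u+f)+b\cdot Du+cu+f^0\big]dt+(\sigma Du+\nu u+g)\cdot dw,\qquad u_0=0. \tag{1}
$$

Here $(a\xi)^j=a^{ij}\xi_i$, and $\sigma\xi=(\sigma^{ik}\xi_i)_k$, $\nu$ and $g$ take values in $\ell_2$. Coefficients and data are predictable, jointly with Borel measurability in $x$. Fix $p\ge2$ and $d-1<\theta<d-1+p$, and put

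$$
\|\varphi\|^p=E\int_0^\tau\!\!\int_{\mathbb R^d_+}|\varphi|^p x_1^{\theta-d}\,dx\,dt,\qquad h=\frac{d-1+p-\theta}{p}\in(0,1),
$$

$$
U=u/x_1,\qquad F=\|x_1f^0\|+\|f\|+\|g\|,\qquad q(\xi)=a\xi\cdot\xi-\tfrac12|\sigma\xi|^2 .
$$

A *solution* is a predictable $u$ with $\|U\|+\|Du\|<\infty$ that satisfies the time-integrated form of (1) in distributions, for almost every $(\omega,t)$. The right side of (1) supplies a continuous $H^{-1}_{\rm loc}$-valued version. So these are the solutions in the class $\mathfrak W^1_{p,\theta,0}(\tau)$ of [1]. The equation is preserved under limits of solutions and data in the above norms.

Write $(\varphi)_G$ for the mean of $\varphi$ over $G$. Fix $0<\delta\le1\le\Lambda$ and $0<\varepsilon\le1/6$. The following hypotheses are to hold for all values of the arguments.

**(H1)** $|a|\le\Lambda$ and $q(\xi)\ge\delta|\xi|^2$. In particular $|\sigma|^2\le2\Lambda$ in operator norm.

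**(H2)** $x_1(|b|+|b'|+|\nu|)+x_1^2|c|\le K$.

**(H3)** For $y\in\mathbb R^d_+$ and $\rho=\varepsilon y_1$, we have $|\sigma_t(x)-\sigma_t(y)|\le\beta$ on $B_{3\rho}(y)$. Moreover,

$$
\frac1{r^2}\int_s^{s+r^2}\big(|a_t-(a_t)_{B_r(y_t)}|\big)_{B_r(y_t)}\,dt\le\beta
$$

for all $s\ge0$, $r\le\rho$ and continuous paths $y_t$ with $|y_t-y|\le2\rho$.

We also assume one of two conditions on the weight.

**(A)** For some $\bar\delta>0$,

$$
\bar\delta\,(a^{i1}\xi_i)^2\le q(\xi),\qquad |1-ph|<(p-1)h\,(\delta\bar\delta)^{1/2}.
$$

**(B)** For some $\tilde\delta\in(0,1]$, with $\hat a$ the symmetric part of $a$,

$$
\tilde\delta\,(\hat a^{i1}\xi_i)^2\le a^{11}q(\xi),\qquad h\big(p-(p-1)\tilde\delta\big)<1 .
$$

In addition, each of the entries $m=a^{i1},a^{1i}$ satisfies $|m_t(x)-m_t(y)|\le\beta'$ for $|x-y|\le\varepsilon x_1$.

**Theorem.** *There is $\beta=\beta(d,p,\delta,\Lambda)>0$, and there are $K,\beta',N>0$ depending only on $d,p,\delta,\Lambda,\theta,\varepsilon$ and on $\bar\delta$ or $\tilde\delta$, with the following property. Assume (H1)–(H3) and either (A) or (B). If $F<\infty$, then (1) has a unique solution, and*

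$$
\|u/x_1\|+\|Du\|\le NF. \tag{2}
$$

*For $p=2$, (H3) is not needed.*

### Relation to Krylov's statements

We use the numbering of the arXiv version of [1]. Case (A) is its Theorem 2.6, with $\gamma=-ph$, and case (B) is its Theorem 2.10. Our $\varepsilon$ can be taken to be one sixth of the smaller of Krylov's $\varepsilon,\varepsilon_1$. Up to dimensional factors, $\beta$ replaces his numerically unspecified thresholds $\beta_0,\beta_1$. Two points about nonsymmetric matrices need mention.

* The paper [1] states an upper bound only for the quadratic form of $a$, but uses a bound for the whole matrix (see its Remark 2.3 and the proof of its Theorem 5.1). We call that bound $\Lambda$. For symmetric $a$ it is $\delta^{-1}$.
* Theorem 2.10 states the $\beta'$-condition only for $\hat a^{i1}$, but its proof also uses it for $a^{i1}$. Section 5 shows that the statement is false without this. For symmetric $a$ there is no difference, and case (A) is unaffected.

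In other respects our hypotheses are weaker. The allowed oscillation of $\sigma$ does not depend on $\varepsilon$. We assume neither $c\le0$ nor parabolicity of the pair $a(x),\sigma(y)$ at distinct points. The factor $\frac12$ in $q$, absent in [1], also weakens the hypotheses.

### Previous work and what is new

Krylov and Lototsky [6] treated coefficients independent of $x$, with the range of $\theta$ in (B). K.-H. Kim [7] treated continuous coefficients. The VMO theorem is due to Krylov [1], and I know of no other proof of it. Related later work concerns nonsmooth domains [8], the whole space [9], deterministic degenerate equations [10] and the Neumann problem [11].

The proof in [1] imports its gradient estimate from [2]. That paper rests in turn on deterministic VMO theory (see [3]), the parabolic Littlewood–Paley inequality [4], and an Itô formula for $L_p$ norms. In [1] the estimate is then rescaled, iterated over infinitely many nested slabs, and summed over layers. Case (B) needs two further Hardy-type lemmas, one of them quoted from another paper.

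We keep Krylov's plan: bound $Du$ by $U$, and bound $U$ by an energy inequality. The new contribution is a proof that replaces the whole chain above.

1. **One lemma gives all the interior regularity.** Lemma 1, applied twice, controls both the stochastic convolution and the VMO perturbation. There are no kernel estimates, trace spaces or variable-coefficient solvability theorems in $\mathbb R^d$.
2. **Localization takes one step.** We use one cutoff, integrate over its centre, and absorb the error once.
3. **One identity gives all the Hardy inequalities.** Case (A) follows from it by Cauchy–Schwarz, and case (B) by completing a square.

The individual devices have precedents. Comparison with frozen equations through sharp functions is the method of [3]. Sharp functions have also been used for parabolic Littlewood–Paley inequalities, for example in [12]. The random translation and the damping parameter come from Krylov's work; see [2].

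Besides elementary Sobolev space theory and Itô calculus, we use only the Burkholder–Davis–Gundy (BDG) inequality and the two classical inequalities (3) below.

**In Sections 2 and 3, $\tau$ is bounded and $b,b',c,\nu$ vanish.**

## 2. The interior estimate

In this section $p>2$, and $N$ depends only on $d,p,\delta,\Lambda$.

Let $S=(-\infty,T)\times\mathbb R^d$. A *cylinder* is a set $Q_r(t,x)=(t-r^2,t)\times B_r(x)$ with $t\le T$. Taking suprema over the cylinders containing a given point, put

$$
M_s\varphi=\sup_Q\,(|\varphi|^s)_Q^{1/s},\qquad \varphi^\#=\sup_Q\inf_{k\in\mathbb R}\,(|\varphi-k|)_Q .
$$

The Hardy–Littlewood and Fefferman–Stein theorems (see [5, Chapter 3]) state that, for $\varphi\in L_p(S)$ and $1\le s<p$,

$$
\|M_s\varphi\|_{L_p(S)}\le N_s\|\varphi\|_{L_p(S)},\qquad \|\varphi\|_{L_p(S)}\le N\|\varphi^\#\|_{L_p(S)}. \tag{3}
$$

Call a measurable matrix function $\bar a(t)$ *frozen* if $|\bar a|\le2\Lambda$ and $\bar a\xi\cdot\xi\ge\frac\delta2|\xi|^2$.

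**Lemma 1.** *Let $\mathcal H$ be a separable Hilbert space, $Y\in L_p(S;\mathcal H)$, $0\le H\in L_p(S)$ and $\lambda\ge0$. Suppose that for every cylinder $Q$ there are a frozen $\bar a$ and a distributional solution $R\in L_2(Q;\mathcal H)$ of*

$$
\partial_tR=\operatorname{div}(\bar aDR)-\lambda R\quad\text{in }Q \tag{4}
$$

*such that $(|Y-R|^2)_Q^{1/2}\le\inf_QH$. Then $\|Y\|_{L_p(S)}\le N\|H\|_{L_p(S)}$.*

*Proof.* We first show that a solution of (4) in $Q_1$ satisfies

$$
|R(t,x)-R(t',x')|\le N\big(|t-t'|^{1/2}+|x-x'|\big)\|R\|_{L_2(Q_1)}\quad\text{in }Q_{1/2}. \tag{5}
$$

By mollification we may take $R$ smooth in $x$. Testing (4) with $R$ times a squared cutoff gives, for $r<r'<1$,

$$
\|DR\|_{L_2(Q_r)}+\sqrt\lambda\,\|R\|_{L_2(Q_r)}\le N_{r,r'}\|R\|_{L_2(Q_{r'})}.
$$

Spatial derivatives of $R$ also solve (4). Hence $(1+\lambda)\|D^mR\|_{L_2(Q_{1/2})}\le N_m\|R\|_{L_2(Q_1)}$ for every $m$. By (4), $\|\partial_tD^mR\|_{L_2(Q_{1/2})}$ obeys the same bound. Sobolev embedding in $x$ and Cauchy–Schwarz in $t$ give (5).

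Now fix $\kappa\in(0,\frac12)$. Write an arbitrary cylinder as $Q'=Q_{\kappa r}(t,x)$, and take the function $R$ belonging to $Q=Q_r(t,x)$. The constant in (5) does not depend on $\lambda$, so scaling gives

$$
\big(|Y-(R)_{Q'}|\big)_{Q'}\le\kappa^{-d-2}(|Y-R|)_Q+N\kappa\,(|R|^2)_Q^{1/2}.
$$

Thus $|Y|^\#\le N\kappa^{-d-2}H+N\kappa M_2Y$. Apply (3), and choose $\kappa$ small enough to absorb the last term. ∎

Let $\|\cdot\|_p$ be the unweighted $L_p$ norm in $(\omega,t,x)$ over $0<t\le\tau$, $x\in\mathbb R^d$. Let $P_t=e^{t\Delta}$. The first application of Lemma 1 recovers Krylov's estimate [4] for the stochastic heat equation.

**Lemma 2.** *If $\lambda\ge0$ and $\|g\|_p<\infty$, then the equation*

$$
dz=(\Delta z-\lambda z)\,dt+g\cdot dw,\qquad z_0=0,
$$

*has a solution in $\mathbb R^d$ with $\|z\|_p<\infty$ and $\|Dz\|_p\le N\|g\|_p$.*

*Proof.* Take a constant $T\ge\tau$ and extend $g$ by zero outside $(0,\tau]$. Suppose first that all spatial derivatives of $g$ have finite norm. The solution is $z_t=\int_0^te^{-\lambda(t-s)}P_{t-s}g_s\cdot dw_s$. By BDG, $E|Dz_t(x)|^p\le NE|Y[g](t,x)|^p$, where

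$$
Y[g](t,x)=\big(s\mapsto 1_{s<t}\,DP_{t-s}g_s(x)\big)\in\mathcal H:=L_2\big((0,T);\ell_2^d\big).
$$

Fix $\omega$. Since $Dg\in L_p(S)$, Minkowski's inequality gives $Y[g]\in L_p(S;\mathcal H)$.

For a cylinder $Q$, put $R=Y[g1_{Q^c}]$. For every $e\in\mathcal H$, Duhamel's formula gives

$$
(\partial_t-\Delta)(R,e)_{\mathcal H}=D_i\big(1_{Q^c}\,g_t\cdot e_i(t)\big),
$$

which vanishes in $Q$. Plancherel's theorem and $\int_0^\infty|\xi|^2e^{-2t|\xi|^2}dt=\frac12$ give

$$
\int_S|Y[g]-R|^2=\int_S|Y[g1_Q]|^2\le\tfrac12\int_Q|g|^2 .
$$

So Lemma 1 applies, with (4) the heat equation and $H=M_2g$. Use (3) and take expectations to get $\|Dz\|_p\le N\|g\|_p$.

BDG and Minkowski also give $\|z\|_p\le N\sqrt T\,\|g\|_p$. The general case follows by mollifying $g$. ∎

**Proposition 3.** *Assume (H1) and (H3), with $\beta=\beta(d,p,\delta,\Lambda)$ small. Let $y\in\mathbb R^d_+$ and $\rho=\varepsilon y_1$. Suppose that a solution $u$ and its data vanish outside $B=B_\rho(y)$. Then, for every $\mu>0$,*

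$$
\|Du\|_p\le N\big(\|f\|_p+\|g\|_p+\mu^{-1}\|f^0\|_p+\mu\|u\|_p\big).
$$

*Proof.* **Step 1: remove the noise.** Put

$$
\bar\sigma_t=\sigma_t(y),\qquad \alpha=\tfrac12\bar\sigma^*\bar\sigma,\qquad G=g+(\sigma-\bar\sigma)Du,\qquad \eta^i_t=\int_0^t\bar\sigma^{ik}_s\,dw^k_s .
$$

Write $\tilde\varphi_t(x)=\varphi_t(x-\eta_t)$. This translation preserves $\|\cdot\|_p$, and in $\mathbb R^d$

$$
d\tilde u=\big[\operatorname{div}\big((\tilde a-\alpha)D\tilde u+\tilde f-\bar\sigma^*\tilde G\big)+\tilde f^0\big]dt+\tilde G\cdot dw. \tag{6}
$$

This is the Itô–Wentzell formula for translations. To verify it, apply the scalar product rule to the Fourier transform $e^{-i\xi\cdot\eta_t}\hat u_t(\xi)$. The gradient noise cancels, and the additional drift is $e^{-i\xi\cdot\eta_t}\big(\frac12|\bar\sigma\xi|^2\hat u-i\xi\cdot\bar\sigma^*\hat G\big)$.

Let $z$ be given by Lemma 2 with noise $\tilde G$ and $\lambda=\mu^2$. Then $v=\tilde u-z$ has no martingale part. Fix $\omega$, let $T=\tau(\omega)$, and extend $\tilde u$, $z$ and the data by zero to $t<0$. For any frozen $\bar a$, we have in $S$

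$$
\partial_tv=\operatorname{div}(\bar aDv+\Phi)-\lambda v+\Phi^0, \tag{7}
$$

where

$$
\Phi=(\tilde a-\alpha-\bar a)D\tilde u+(\bar a-I)Dz+\tilde f-\bar\sigma^*\tilde G,\qquad \Phi^0=\tilde f^0+\lambda\tilde u .
$$

**Step 2: choose $\bar a$.** We need to approximate $\tilde a-\alpha$ only on the tube $\Sigma=\{t>0,\ x-\eta_t\in B\}$, since $\tilde u$ vanishes elsewhere. Given $Q=Q_r(t_0,x_0)$, define balls $C_t\subset B_{3\rho}(y)$ as follows.

* If $r\le\rho$, let $C_t=B_r(y_t)$, where $y_t$ is the point of $\overline{B_{2\rho}(y)}$ nearest to $x_0-\eta_t$. This path is continuous. It equals $x_0-\eta_t$ whenever $B_r(x_0-\eta_t)$ meets $B$.
* If $r>\rho$, let $C_t=B$.

In both cases $B\cap B_r(x_0-\eta_t)\subset C_t$ and $|C_t|\le|B_r|$. Set $\bar a(t)=(a_t)_{C_t}-\alpha_t$ for $t>0$, and $\bar a(t)=I$ otherwise. By (H1) and (H3), $\bar a$ is frozen once $\beta\sqrt{2\Lambda}\le\delta/2$. Also, (H3) gives

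$$
\big(1_\Sigma|\tilde a-\alpha-\bar a|\big)_Q\le2\beta. \tag{8}
$$

For $r>\rho$, this follows by covering the time interval with at most $2r^2/\rho^2$ intervals of length $\rho^2$.

**Step 3: compare.** Let $W$ be the $L_2$ solution in $S$, vanishing before time $t_0-r^2$, of

$$
\partial_tW=\operatorname{div}(\bar aDW+1_Q\Phi)-\lambda W+1_Q\Phi^0 .
$$

It is obtained by the Fourier transform in $x$. Testing with $W$ gives

$$
\int_S|DW|^2\le N\int_Q\big(|\Phi|^2+\lambda^{-1}|\Phi^0|^2\big).
$$

By (7), $R=Dv-DW$ solves (4) in $Q$. Put $s=(p+2)/2\in(2,p)$. By (8), Hölder's inequality and the boundedness of the matrices, Lemma 1 applies to $Y=Dv$ with

$$
H=N\beta^{\frac12-\frac1s}M_s(D\tilde u)+NM_2\big(|Dz|+|\tilde f|+|\tilde G|+\mu^{-1}|\Phi^0|\big).
$$

Use (3) and take expectations of $p$th powers. Since $D\tilde u=Dv+Dz$ and $\|Dz\|_p\le N\|G\|_p\le N(\|g\|_p+\beta\|Du\|_p)$, we get

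$$
\|Du\|_p\le N\big(\beta^{\frac12-\frac1s}+\beta\big)\|Du\|_p+N\big(\|f\|_p+\|g\|_p+\mu^{-1}\|f^0\|_p+\mu\|u\|_p\big).
$$

Choose $\beta$ so that the first term can be absorbed. ∎

## 3. The a priori estimate in the half space

Now $p\ge2$, and $N$ may depend on all the parameters listed in the theorem, but not on $\tau$ or $\beta'$. For a solution $u$, put

$$
X=\|U\|+\|Du\|+F,\qquad \langle\varphi\rangle=E\int_0^\tau\!\!\int_{\mathbb R^d_+}\varphi\,|U|^{p-2}x_1^{\theta-d}\,dx\,dt,
$$

$$
\mathcal E=(p-1)\langle q(Du)\rangle+(1-ph)\langle Ua^{i1}D_iu\rangle .
$$

Thus $\langle U^2\rangle=\|U\|^p$, and Hölder's inequality gives $\langle|\varphi\psi|\rangle\le X^{p-2}\|\varphi\|\,\|\psi\|$.

We use cutoffs $\chi_n\in C_0^\infty(\mathbb R^d_+)$ such that $0\le\chi_n\le1$, $\chi_n\to1$, and $x_1D\chi_n\to0$ boundedly and pointwise. For example, take $\chi_n(x)=\chi(|x|/n)(1-\chi(nx_1))$, where $\chi\in C_0^\infty(\mathbb R;[0,1])$ equals $1$ near $0$.

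**Lemma 4.** $\mathcal E\le NFX^{p-1}$.

*Proof.* Write $J=aDu+f$ and $G=\sigma Du+g$. For $0\le\varphi\in C_0^\infty(\mathbb R^d_+)$ we claim that

$$
E\int_0^\tau\!\!\int\Big[J\cdot D(\varphi|u|^{p-2}u)-\varphi|u|^{p-2}uf^0-\tfrac{p-1}2\varphi|u|^{p-2}|G|^2\Big]dx\,dt\le0. \tag{9}
$$

Mollify $du=(\operatorname{div}J+f^0)dt+G\cdot dw$ in $x$, and apply the scalar Itô formula to $|u_t(x)|^p$. The stochastic integral has mean zero by BDG and Hölder's inequality, since $\tau$ is bounded. Discard $E|u_\tau(x)|^p\ge0$, multiply by $\varphi$, and integrate by parts. This proves (9) for the mollifications of $u,J,f^0,G$. These and the gradient of the mollified $u$ converge in $L_p$ on the support of $\varphi$, so (9) follows.

Take $\varphi=\chi_nx_1^{1-ph}$, and note that

$$
D\big(x_1^{1-ph}|u|^{p-2}u\big)=x_1^{\theta-d}|U|^{p-2}\big[(p-1)Du+(1-ph)Ue_1\big].
$$

The term containing $D\chi_n$ is $\langle UJ\cdot x_1D\chi_n\rangle$, which tends to zero. Hence

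$$
(p-1)\big\langle J\cdot Du-\tfrac12|G|^2\big\rangle+(1-ph)\langle UJ^1\rangle\le\langle Ux_1f^0\rangle .
$$

The terms without data sum to $\mathcal E$. Each other term is at most $NFX^{p-1}$ in absolute value. ∎

**Lemma 5.** $X\le N(\|U\|+F)$.

*Proof.* If $p=2$, Lemma 4 and (H1) give $\|Du\|^2\le N(\|U\|+F)X$. This proves the claim without (H3).

Let $p>2$. For $y\in\mathbb R^d_+$ and $\rho=\varepsilon y_1$, take $\zeta\in C_0^\infty(B_\rho(y))$ equal to $1$ on $B_{\rho/2}(y)$, with $|\zeta|+\rho|D\zeta|\le N$. Then $\zeta u$ solves (1) with $f^0,f,g$ replaced by

$$
\zeta f^0-(aDu+f)\cdot D\zeta,\qquad \zeta f-u\,aD\zeta,\qquad \zeta g-u\,\sigma D\zeta .
$$

Proposition 3 with $\mu=(\kappa y_1)^{-1}$, $0<\kappa\le1$, gives

$$
E\int_0^\tau\!\!\int_{B_{\rho/2}(y)}|Du|^p\le NE\int_0^\tau\!\!\int_{B_\rho(y)}\big(\kappa|Du|+\kappa^{-1}|U|+|x_1f^0|+|f|+|g|\big)^p .
$$

Integrate against $y_1^{\theta-2d}dy$. For $0<k<1$, translation and scaling show that

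$$
\int_{\{y:\,|x-y|<ky_1\}}y_1^{\theta-2d}\,dy=C_k\,x_1^{\theta-d},\qquad 0<C_k<\infty .
$$

Therefore $\|Du\|\le N(\kappa\|Du\|+\kappa^{-1}\|U\|+F)$. Take $\kappa$ small. ∎

**Lemma 6.** *We have $\mathcal E\ge N^{-1}\|U\|^p-N\beta'X^p$. The last term is absent in case (A).*

*Proof.* Put $Z=Du-hUe_1$. Both cases rest on the identity

$$
D\big(x_1^{-ph}|u|^p\big)=p\,x_1^{\theta-d}|U|^{p-2}\,UZ .
$$

Let $m$ be bounded and smooth in $x$, with $x_1|Dm|\le L$. Multiply the identity by $m\chi_n$, integrate by parts, and let $n\to\infty$. Since $x_1^{-ph-1}|u|^p=x_1^{\theta-d}|U|^p$, we obtain

$$
|\langle mUZ_i\rangle|\le L\|U\|^p. \tag{10}
$$

*Case (A).* Taking $m=1$ and $L=0$ gives $h\langle U^2\rangle=\langle UD_1u\rangle$. By Cauchy–Schwarz and (H1),

$$
\delta h^2\langle U^2\rangle\le\langle q(Du)\rangle .
$$

Consequently,

$$
|\langle Ua^{i1}D_iu\rangle|\le\bar\delta^{-1/2}\langle U^2\rangle^{1/2}\langle q(Du)\rangle^{1/2}\le\frac{\langle q(Du)\rangle}{h(\delta\bar\delta)^{1/2}} .
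$$

By (A), $\mathcal E$ is at least a positive multiple of $\langle q(Du)\rangle$, and hence of $\|U\|^p$.

*Case (B).* Let $m$ be one of $a^{i1},\hat a^{i1}$. Take $0\le\psi\in C_0^\infty(B_1)$ with integral one, and set

$$
\bar m(x)=\int k(x,y)m(y)\,dy,\qquad k(x,y)=(\varepsilon x_1)^{-d}\psi\Big(\frac{y-x}{\varepsilon x_1}\Big).
$$

Then $|m-\bar m|\le\beta'$. Since $\int D_xk\,dy=0$ and $\int|D_xk|\,dy\le N/x_1$, we also have $x_1|D\bar m|\le N\beta'$. Applying (10) to $\bar m$ and Hölder's inequality to the remainder gives

$$
|\langle mUZ_i\rangle|\le N\beta'X^p. \tag{11}
$$

Now substitute $Du=hUe_1+Z$ and discard a square:

$$
q(Du)\ge\frac{\tilde\delta}{a^{11}}\big(ha^{11}U+\hat a^{i1}Z_i\big)^2\ge\tilde\delta h^2a^{11}U^2+2\tilde\delta h\,\hat a^{i1}UZ_i ,
$$

$$
Ua^{i1}D_iu=ha^{11}U^2+a^{i1}UZ_i .
$$

By (11),

$$
\mathcal E\ge h\big[(p-1)\tilde\delta h+1-ph\big]\langle a^{11}U^2\rangle-N\beta'X^p .
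$$

The bracket is positive by (B), and $a^{11}\ge\delta$. ∎

Lemmas 5, 6 and 4, in that order, give

$$
X^p\le N(\|U\|^p+F^p)\le NFX^{p-1}+N\beta'X^p .
$$

Choosing $\beta'$ small proves (2) under the standing restrictions.

## 4. Proof of the theorem

**Lower order terms.** Keep $\tau$ bounded. Moving the terms with $b,b',c,\nu$ into the data increases $F$ by at most $3K(\|U\|+\|Du\|)$. So, for small $K$, (2) holds for every solution of (1). This also gives uniqueness.

**Existence for the heat equation.** Let $a=\delta I$, with all other coefficients zero. First let the data have finitely many nonzero components, each a finite sum of terms $1_\Gamma(\omega,t)\varphi(x)$ with $\Gamma$ predictable and $\varphi\in C_0^\infty(\mathbb R^d_+)$. Extend $g$ and $k=\operatorname{div}f+f^0$ oddly in $x_1$, and set

$$
m_t=\int_0^tg_s\cdot dw_s,\qquad u_t=m_t+\int_0^tP_{\delta(t-s)}(\delta\Delta m_s+k_s)\,ds .
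$$

Then $u$ satisfies the equation. It is a Schwartz function of $x$, odd in $x_1$, and each of its seminorms is bounded on $[0,\tau]$ by an element of $L_p(\Omega)$. Since $\theta-d>-1$, it follows that $\|U\|+\|Du\|<\infty$. Such data are dense, so (2) gives existence for all data.

**Continuity.** For $s\in[0,1]$, replace $a$ by $sa+(1-s)\delta I$ and multiply all other coefficients by $s$. We check that the hypotheses persist with the same constants.

Oscillations are multiplied by $s$. The function $q(\xi)$ is concave in $(a,\sigma)$, while $(a^{i1}\xi_i)^2$ and $(\hat a^{i1}\xi_i)^2/a^{11}$ are convex. So it suffices to check the quadratic inequalities at $s=0$. There (H1) and (B) are immediate. Condition (A) requires $\delta\bar\delta\le1$, which follows from the original inequalities $\bar\delta(a^{11})^2\le q(e_1)\le a^{11}$ and $a^{11}\ge\delta$.

Thus (2) holds uniformly in $s$. Suppose the equation is solvable at $s$ for all data. Write the equation at $s'$ as the equation at $s$ with additional data, linear in $u$ and of size at most $N|s'-s|(\|U\|+\|Du\|)$. The contraction principle solves it whenever $|s'-s|$ is below a fixed positive number. Finitely many steps lead from $s=0$ to $s=1$.

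**Unbounded $\tau$.** By uniqueness, the solutions up to the times $\tau\wedge n$ are consistent. They define a solution up to $\tau$, and (2) follows by monotone convergence. Uniqueness follows by restriction to $\tau\wedge n$. ∎

## 5. In (B), oscillation of the symmetric part is not enough

The following example, in the spirit of Meyers [13], is not used in the proof. Let $d=\theta=2$, $p=4$ and $\tau=\infty$. In polar coordinates $x=(r\cos\phi,r\sin\phi)$, $|\phi|<\pi/2$, take

$$
a^{11}=a^{22}=1,\qquad a^{12}=-a^{21}=\tfrac32\phi,
$$

with all other coefficients zero. The matrix is bounded and $x_1|Da|\le N$, so (H3) holds for any prescribed $\beta$ once $\varepsilon$ is small. Since $\hat a=I$, all the stated hypotheses of [1, Theorem 2.10] hold with $\delta=\tilde\delta=1$.

The operator is $\mathcal L=\operatorname{div}(aD\,\cdot)=\Delta+\frac3{2r}\partial_r$, and it annihilates $r^{1/2}\cos\phi$. Fix $0\ne\chi\in C_0^\infty(0,1)$ and put $\psi_n=\chi(n^{-1}\log r)\,r^{1/2}\cos\phi$. Then $|\mathcal L\psi_n|\le Nn^{-1}r^{-3/2}1_{\{1<r<e^n\}}$, so

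$$
\int|\psi_n/x_1|^4dx=\pi n\int\chi^4,\qquad \int|x_1\mathcal L\psi_n|^4dx\le Nn^{-3}.
$$

Take $u=\chi(t/T)\psi_n$, $f^0=\partial_tu-\mathcal Lu$, $f=0$ and $g=0$. Then $\limsup_{T\to\infty}F/\|U\|\le N/n$. Since $n$ is arbitrary, (2) fails.
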